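\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Large deviation principles for Betti numbers]
{Large deviation principles for Betti numbers in Linial--Meshulam complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $d$-dimensional Linial--Meshulam complex, $d\ge2$, in the regime $p\sim c/n$ of its phase transition. We compute the exact exponential growth rate of $\E[q^{\beta}]$ for both non-trivial Betti numbers, for all $c,q>0$ and over every field. This solves the mean-field random-cluster model in all dimensions. We deduce a full large deviation principle, with an explicit rate function, for the $(d-1)$st Betti number at and below the transition and for the $d$th Betti number above it. For the other Betti number we find the exact rate outside one bounded interval of the upper tail. We also determine the exponential rates of the probabilities that the two homology groups vanish.
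\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A graph records which pairs of nodes in a network interact. A simplicial complex also records interactions among three or more nodes, and its Betti numbers count the independent holes of each dimension. For a graph, these are the number of components and the number of independent cycles.

The basic random model is the \emph{Linial--Meshulam complex} $Y_d(n,p)$ of \cite{LM06} and \cite{MW09}. It has $n$ vertices and all simplices of dimension less than $d$, and it contains each $d$-simplex independently with probability $p$. Thus $Y_1(n,p)$ is the Erd\H{o}s--R\'enyi graph. The model is a special case of the multi-parameter complex of \cite{CF16}. Its phase transition occurs when $p\sim c/n$. Completing work of \cite{AL15}, \cite{LP16} found a constant $c_*$ above which the $d$th real Betti number is of order $n^d$, and proved a law of large numbers for all $c$. Laws of large numbers for more general models are in \cite{K22} and \cite{HK26}.

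Much less is known about the probability that a Betti number is far from its typical value. For the multi-parameter complex, \cite{SO22} bounded the upper tail of the Betti number at the critical dimension, with a logarithmic gap in the exponent. \cite{OS23} gave one-sided bounds on lower tails in higher dimensions. These results assume strict inequalities between the parameters, which exclude the transition $p\sim c/n$. In that regime \cite{LP19} showed that acyclicity is exponentially unlikely for a complex with $\binom{n-1}{d}$ uniformly chosen $d$-simplices. Expected numbers of cocycles over a finite field have been studied through large deviations by \cite{M25} for $d=2$, and by \cite{DPWZ14} for sparse random matrices. For cubical models, \cite{HKMT22} proved large deviation principles whose rate functions are not explicit.

For $d=1$, by contrast, there is a complete theory. \cite{S70} found the exponential rate of the probability of connectedness. \cite{BGJ96} computed the exponential moments of the number of components, that is, the free energy of the random-cluster model on the complete graph. Large deviation principles for the components were developed further by \cite{O98}, \cite{P05} and \cite{BCS07}. All these works use the decomposition of a graph into components, which has no counterpart for $d\ge2$.

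In this paper we treat every $d\ge2$. Theorem \ref{t:mgf} gives an explicit formula for
$$
\lim_{n\to\infty}\binom nd^{-1}\log\E\bigl[q^{\beta_j(Y_d(n,c/n))}\bigr],\qquad j=d-1,d,
$$
for all $c,q>0$ and every coefficient field. Theorem \ref{t:ldp} deduces a full large deviation principle for $\beta_{d-1}$ when $c\le c_*$ and for $\beta_d$ when $c>c_*$. For the other Betti number it gives the exact rate outside one bounded interval of the upper tail. Inside that interval we only bound the probability from above. Theorem \ref{t:vanish} gives the rates at which homology vanishes. For example, over every field,
$$
\P\bigl(H_{d-1}(Y_d(n,c/n))=0\bigr)=\bigl(1-e^{-c}+o(1)\bigr)^{\binom nd}
$$
for all $c$ above an explicit constant $\lambda_*<c_*$, while the rate has a different form below $\lambda_*$. To our knowledge these are the first large deviation principles for the Betti numbers of this model with $d\ge2$.

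The proof first replaces the rank of the boundary matrix by a matching number, with an error that is negligible on the large deviation scale. This step is inspired by the pinning method of \cite{CEGHR23} and the shadow arguments of \cite{LuP18}. For $q>1$ we combine the FKG inequality with the adaptive interpolation of \cite{BM19}. For $q<1$ the main tool is the log-concavity of Tutte polynomials, due to \cite{BH20}; see also \cite{ALOV24}. We use it for both bounds. For the lower bound it is combined with an idea familiar from the case $d=1$ (see \citealp{O98}): the probability of a rare spanning event can be read off from a typical supercritical configuration.

Section \ref{s:model} defines the model and the limiting functions. Section \ref{s:match} reduces the problem to matchings. Sections \ref{s:upper} and \ref{s:lower} treat $q>1$ and $q<1$, respectively. The results on Betti numbers are stated and proved in Section \ref{s:betti}.

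\section{The Linial--Meshulam complex and the large deviation problem}\label{s:model}

Fix $d\ge2$ and write
$$
k=d+1,\qquad N=\binom nd,\qquad M=\binom n{d+1}=\frac{N(n-d)}{k}.
$$
Let $Y_n=Y_d(n,p)$, where $np\to c\in(0,\infty)$. Let $\F$ be a field, which may depend on $n$, and put $\beta_{j,n}=\dim H_j(Y_n;\F)$. If $Y_n$ has $f_d$ simplices of dimension $d$ and its $d$th boundary matrix has rank $\rk_\F$, then
\begin{equation}\label{e:betti}
\beta_{d-1,n}=\binom{n-1}d-\rk_\F,\qquad \beta_{d,n}=f_d-\rk_\F .
\end{equation}
Our goal is the asymptotics of $\E[q^{\beta_{j,n}}]$ and of the tails of $\beta_{j,n}/N$.

We now introduce the functions that appear in the answer. For $u\in[0,1]$ let
$$
\varphi(u)=1-ku^d+du^k .
$$
This is the probability of at least two failures in $k$ independent trials with success probability $u$. For $c,q>0$ define
\begin{align}
\Psi(c,q,u)&=\log\bigl(1+(q-1)e^{-cu^d}\bigr)-\Bigl(1-\frac1q\Bigr)\frac ck\,\varphi(u),\label{e:Psi}\\
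\Theta(c,q,u)&=\Psi(cq,q,u)-\Psi(cq,q,0),\notag
\end{align}
and set
\begin{align}
\Lambda_d(c,q)&=
\begin{cases}
\displaystyle\max_{0\le u\le1}\Theta(c,q,u),& q\ge1,\\[6pt]
\displaystyle\min_{q\le r\le1}\ \min_{0\le u\le1}\Theta(c,r,u),& q<1,
\end{cases}\label{e:Lambda}\\
\Lambda_{d-1}(c,q)&=\Psi(c,q,0)+\Lambda_d(c/q,q).\label{e:Lambda2}
\end{align}
We also use
$$
w=w(\lambda)=\frac1{e^\lambda-1},\qquad \gamma(\lambda)=\frac\lambda k+\lambda w(\lambda),\qquad\lambda>0,
$$
and
\begin{equation}\label{e:b}
b(c)=\max_{0\le u\le1}\Bigl[e^{-cu^d}-1+\frac ck\bigl(1-\varphi(u)\bigr)\Bigr].
\end{equation}
The function $\gamma$ is strictly convex, with $\gamma(0+)=1$, $\gamma'(0+)=1/k-1/2<0$ and $\gamma(\infty)=\infty$. Hence $\gamma-1$ has a unique positive zero $\lambda_*$, and is negative before it and positive after it. Put
$$
w_*=w(\lambda_*),\qquad c_*=\lambda_*(1+w_*)^d .
$$
This is the constant of \cite{LP16}. For $d=2$ we have $\lambda_*\approx2.149$ and $c_*\approx2.754$.

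\begin{lemma}\label{l:calc}
{\rm (i)} If $\lambda\ge\lambda_*$, then $d\lambda w(1+w)^{d-1}<1$.

{\rm (ii)} For $0<q\le1$, the function $\lambda(1+qw(\lambda))^d$ has a positive derivative on $[\lambda_*,\infty)$. The function $(1+qw_*)^d/q$ is strictly decreasing in $q\in(0,1]$.

{\rm (iii)} If $c\le c_*$, then $b(c)=0$. If $c=\lambda(1+w)^d$ with $\lambda>\lambda_*$, then $b(c)>0$, and the maximum in \eqref{e:b} is attained at $u=1-e^{-\lambda}$, which is the largest solution of $u=1-e^{-cu^d}$.

{\rm (iv)} If $q>1$, then $\Psi(c,q,\cdot)$ has at most one local maximum in $(0,1]$. If $q<1$, its minimum is attained at a solution of
\begin{equation}\label{e:fix}
u=f(u):=\frac{1-e^{-cu^d}}{1+(q-1)e^{-cu^d}} .
\end{equation}
Every solution of \eqref{e:fix} is a stationary point of $\Psi(c,q,\cdot)$.
\end{lemma}

\begin{proof}
Since $e^d-1>d(d+1)$, we have $\gamma(d)<1$, so $\lambda_*>d$. Both $w$ and $\lambda w$ are decreasing. The expression in (i) is therefore less than its value at $\lambda=d$, which is less than $(1-1/k)e^{1/k}<1$.

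As $w'=-w(1+w)$, the logarithmic derivative of the first function in (ii) is at least $(1-d\lambda w)/\lambda>0$. The second claim follows from $dw_*<1$.

The function in \eqref{e:b} vanishes at $0$. Its derivative is $cdu^{d-1}(1-u-e^{-cu^d})$, which is negative at $1$. Its positive stationary points are $u=1-e^{-\lambda}$ with $c=\lambda(1+w(\lambda))^d$, and its value at such a point is $u(\gamma(\lambda)-1)$. Now (iii) follows from (ii).

Finally,
$$
\partial_u\Psi=(1-1/q)\,cdu^{d-1}\bigl(f(u)-u\bigr),\qquad f(0)=0,\quad f(1)<1,
$$
which gives the last two claims of (iv). For $q>1$, the sign of $f(u)-u$ is that of $cu^d-\log\frac{1+(q-1)u}{1-u}$. This function vanishes at $0$, and its derivative has the sign of
$$
cdu^{d-1}(1-u)\bigl(1+(q-1)u\bigr)-q .
$$
The product here is log-concave and vanishes at both endpoints, so the derivative is positive on at most one interval. Hence $\{u: f(u)>u\}$ is an interval, possibly empty. This proves the first claim.
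\end{proof}

\section{Boundary ranks and maximum matchings}\label{s:match}

Let $V$ be the set of the $N$ simplices of dimension $d-1$. We call its members \emph{elements}, and its non-empty subsets \emph{rows}. From now on ``simplex'' means a $d$-simplex, identified with the row of its $k$ facets. Two distinct simplices have at most one element in common.

For a finite multiset $\Y$ of rows, let $\nu(\Y)$ be the largest number of its members that can be matched to distinct elements which they contain. This is the rank function of a transversal matroid, so it is submodular. Put
$$
\xi=N-\nu,\qquad \eta=|\Y|-\nu .
$$
For every $S\subseteq V$,
\begin{equation}\label{e:cover}
\nu(\Y)\le|S|+\#\{e\in\Y: e\not\subseteq S\}.
\end{equation}
Let $C=C(\Y)$ be the set of elements used by every maximum matching. Adding a row $e$ increases $\nu$ by $\one\{e\not\subseteq C\}$. By submodularity, $C$ is increasing in $\Y$.

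Given intensities $\brho=(\rho_e)$, let $\Y$ contain a Poisson($\rho_e$) number of copies of each row $e$, independently. Write $\mathcal L_q(\brho)=\log\E[q^\xi]$, and let $\langle\cdot\rangle$ denote expectation under the law of $\Y$ tilted by $q^\xi$. The identity $\partial_{\rho_e}\E[g(\Y)]=\E[g(\Y+e)-g(\Y)]$ gives
\begin{equation}\label{e:deriv}
\partial_{\rho_e}\mathcal L_q=-\kappa\,\bigl\langle\one\{e\not\subseteq C\}\bigr\rangle,\qquad \kappa:=1-1/q .
\end{equation}
We write $\P_c$ and $\E_c$ when every simplex has intensity $c/(n-d)$ and all other rows have intensity $0$. In this case $|\Y|$ is Poisson with mean $cN/k$. Define
$$
F_n(c,q)=\frac1N\log\E_c[q^\xi],\qquad G_n(c,q)=\frac1N\log\E_c[q^\eta].
$$
Tilting by $q^{|\Y|}$ multiplies the intensities by $q$, so
\begin{equation}\label{e:FG}
G_n(c,q)=F_n(cq,q)-\Psi(cq,q,0).
\end{equation}

We will use two known facts about typical behavior. A \emph{Poisson $d$-tree} with parameter $c$ is a rooted tree in which every element has a Poisson($c$) number of child rows and every row has $d$ child elements.

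The first fact is local convergence. Under $\P_c$, the fixed-depth neighborhoods of any bounded number of distinct elements, in the incidence graph of elements and rows, converge jointly to independent Poisson $d$-trees. For one element this is in \citet[Section 3]{LP16}. The same exploration works for several: each explored element lies in $n-O(1)$ simplices with a previously unseen vertex, and its other $O(1)$ unexplored simplices are present with probability $o(1)$. The elements may also be given i.i.d.\ marks. By Chebyshev's inequality, the proportions of elements, of simplices, and of members of $\Y$ with a given local property then converge in probability to the corresponding tree probabilities.

The second fact is Theorem 3 of \cite{BLS13}, specialized to these trees. If $\Y$ consists of $k$-subsets of a set $W$, with $|\Y|/|W|\to c/k$, and the incidence graphs converge locally in probability to the Poisson $d$-tree with parameter $c$, then
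\begin{equation}\label{e:BLS}
\nu(\Y)/|W|\to c/k-b(c)\quad\text{in probability}.
\end{equation}
In particular, $\eta/N\to b(c)$ in probability under $\P_c$.

We now compare $\nu$ with the rank. For $S\subseteq V$, let $\F^S\subseteq\F^V$ be the coordinate subspace. The boundary $\partial\sigma\in\F^V$ of a simplex has entries $\pm1$ on $\sigma$ and $0$ elsewhere.

\begin{lemma}\label{l:pin}
For every $K\ge1$ there is $D=D(K,d)$ with the following property. For every field $\F$ and subspace $U\subseteq\F^V$, there is $S\subseteq V$ such that
$$
\dim(U+\F^S)\le\dim U+N/K,\qquad
\#\{\sigma\not\subseteq S:\ \partial\sigma\in U+\F^S\}\le DN .
$$
\end{lemma}

\begin{proof}
Choose $S$ to maximize $|S|-K\dim(U+\F^S)$, and put $U'=U+\F^S$. Comparison with the empty set gives the first inequality. Comparison with $S\cup T$ gives
\begin{equation}\label{e:max}
\dim(U'+\F^T)-\dim U'\ge|T|/K\qquad\text{for all }T\subseteq V\setminus S .
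\end{equation}
Let $\theta=1/(4K)$, and choose an integer $D$ with $(1-\theta^d)^D\le\theta$. Suppose that the family of simplices in the second inequality has more than $DN$ members. Repeatedly delete an element of $V\setminus S$ that lies in fewer than $D$ remaining members, together with those members. We are left with a non-empty set $T\subseteq V\setminus S$ in which every element lies in at least $D$ members contained in $S\cup T$.

Let $A$ contain each element of $T$ independently with probability $\theta$. The coordinate vector of $v\in T$ lies in $U'+\F^A$ if some member $\sigma\ni v$ satisfies $\sigma\setminus\{v\}\subseteq S\cup A$. For distinct $\sigma\ni v$ these events are independent, and each has probability at least $\theta^d$. Taking expectations, we see that the left side of \eqref{e:max} is at most
$$
\bigl(\theta+(1-\theta^d)^D\bigr)|T|\le|T|/(2K),
$$
a contradiction.
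\end{proof}

\begin{proposition}\label{p:rank}
Let $\vep>0$, and let $c_n$ be a bounded sequence. Then
$$
\P_{c_n}\bigl(|\nu(\Y)-\rk_\F(\Y)|>2\vep N\ \text{ for some field }\F\bigr)\le n^{-(1-o(1))\vep N}.
$$
\end{proposition}

\begin{proof}
A non-zero minor provides a matching, so $\rk_\F\le\nu$. The rank depends only on the characteristic of $\F$. By Hadamard's inequality all minors are at most $k^{N/2}$ in absolute value, so all larger characteristics give the same rank as $\mathbb Q$. It is thus enough to consider $e^{O(N)}$ fields.

List $\Y$ as i.i.d.\ uniform simplices $\sigma_1,\dots,\sigma_m$, where $m$ is Poisson with mean $c_nN/k$. Take $D$ from Lemma \ref{l:pin} with $K=\max(1,1/\vep)$. Fix $\F$ and $S$, and define
$$
U_t=\F^S+\operatorname{span}(\partial\sigma_1,\dots,\partial\sigma_t),\qquad
\mathcal B_t=\{\sigma\not\subseteq S:\partial\sigma\in U_t\}.
$$
Call step $t$ \emph{bad} if $\sigma_t\in\mathcal B_{t-1}$ and $|\mathcal B_{t-1}|\le DN$. Given the past, this has probability at most $DN/M$. With $i=\lceil\vep N\rceil$, the probability of at least $i$ bad steps is at most
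$$
\E\binom mi\Bigl(\frac{DN}M\Bigr)^i=\frac1{i!}\Bigl(\frac{c_nDN}{n-d}\Bigr)^i\le n^{-(1-o(1))\vep N}.
$$
This bound survives a union over the $e^{O(N)}$ pairs $(\F,S)$.

Suppose that every pair has fewer than $i$ bad steps. Given $\F$, apply Lemma \ref{l:pin} to the span of all the $\partial\sigma_t$. For the resulting $S$ we have $|\mathcal B_t|\le DN$ for all $t$. Hence each step with $\sigma_t\not\subseteq S$ is either bad or increases $\dim U_t$. By \eqref{e:cover},
$$
\rk_\F+\vep N\ge\dim U_m\ge|S|+\#\{t:\sigma_t\not\subseteq S\}-\vep N\ge\nu-\vep N. \qedhere
$$
\end{proof}

\section{Upper tail large deviations}\label{s:upper}

The upper tails of $\xi$ and $\eta$ are governed by their exponential moments with $q>1$. The next proposition computes these moments.

\begin{proposition}\label{p:upper}
For $c>0$ and $q>1$,
$$
F_n(c,q)=\max_{0\le u\le1}\Psi(c,q,u)+O(n^{-1/2}).
$$
Consequently, $G_n(c,q)\to\Lambda_d(c,q)$.
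\end{proposition}

\begin{proof}
Give every simplex intensity $t/(n-d)$ and every singleton row intensity $h$, and put $F(t,h)=\mathcal L_q/N$. Then
$$
F(c,0)=F_n(c,q),\qquad F(0,h)=\log\bigl(1+(q-1)e^{-h}\bigr).
$$
Let $X_v=\one\{v\in C\}$. By symmetry, $u(t,h)=\langle X_v\rangle$ does not depend on $v$. For any simplex $\sigma$, \eqref{e:deriv} gives
\begin{equation}\label{e:partials}
\partial_hF=-\kappa(1-u),\qquad
\partial_tF=-\frac\kappa k\Bigl(1-\Bigl\langle\prod_{v\in\sigma}X_v\Bigr\rangle\Bigr).
\end{equation}

We first show that the product almost factorizes. The density $q^\xi$ is log-supermodular in the multiplicities of the rows. By the inequality of \cite{FKG71}, increasing functions of $\Y$ are positively correlated under $\langle\cdot\rangle$. Write $\sigma=\{v_1,\dots,v_k\}$. Both $\prod_{i<l}X_{v_i}$ and $\sum_{i<l}X_{v_i}-\prod_{i<l}X_{v_i}$ are increasing, so both have a non-negative covariance with $X_{v_l}$. Induction on $l$ yields, as in \cite{N80},
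\begin{equation}\label{e:newman}
0\le\Bigl\langle\prod_{v\in\sigma}X_v\Bigr\rangle-u^k\le\binom k2\Cov(X_{v_1},X_{v_2}).
\end{equation}
Next, supermodularity of $\xi$ gives, for all $v,v'\in V$,
$$
q^{\xi(\Y+\{v\}+\{v'\})}-q^{\xi(\Y+\{v\})}-q^{\xi(\Y+\{v'\})}+q^{\xi(\Y)}
\ge\kappa^2(1-X_v)(1-X_{v'})\,q^{\xi(\Y)} .
$$
Summing over $v,v'$ and taking expectations, we obtain $N\partial_h^2F\ge\kappa^2\Var|C|$, where the variance is under the tilted law. All covariances of the $X_v$ are non-negative. There are $Nd(n-d)$ ordered pairs of distinct elements lying in a common simplex, and all these pairs have the same covariance. Therefore
$$
\kappa\,\partial_hu=\partial_h^2F\ge\kappa^2d(n-d)\Cov(X_{v_1},X_{v_2})\ge0 .
$$
Together with \eqref{e:partials} and \eqref{e:newman}, this shows that
$$
\partial_tF=-\frac\kappa k(1-u^k)+R,\qquad 0\le R\le\frac{\partial_hu}{2(n-d)} .
$$
Along a path with $h'(t)=-z(t)^d$, where $z(t)\in[0,1]$, it follows that
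\begin{equation}\label{e:path}
\frac{\mathrm d}{\mathrm dt}F(t,h(t))=-\frac\kappa k\varphi(z)+\frac\kappa k\bigl(u^k-kz^du+dz^k\bigr)+R .
\end{equation}
The middle term is non-negative by convexity, and it vanishes when $z=u$.

For the lower bound, take $z$ constant and $h(t)=(c-t)z^d$. Integrating \eqref{e:path} over $[0,c]$ gives $F_n(c,q)\ge\Psi(c,q,z)$.

For the upper bound, let $h_\vep$ solve $h'=-u(t,h)^d$ on $[0,c]$ with terminal value $h_\vep(c)=\vep>0$. Since $\partial_hu\ge0$,
$$
\partial_\vep h_\vep(t)=\exp\Bigl\{\int_t^c\partial_h(u^d)(t',h_\vep(t'))\,\mathrm dt'\Bigr\}\ge1 .
$$
A change of variables gives $\int_0^\delta(\partial_hu)(t,h_\vep(t))\,\mathrm d\vep\le1$ for every $t$. Taking $\delta=n^{-1/2}$, we find $\vep\in(0,\delta]$ such that $\int_0^cR\,\mathrm dt=O(n^{-1/2})$ along $h_\vep$. Define $z\in[0,1]$ by $cz^d=\int_0^cu^d\,\mathrm dt$ along this path. The function $y\mapsto\varphi(y^{1/d})=1-ky+dy^{k/d}$ is convex. By \eqref{e:path} and Jensen's inequality,
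$$
F(c,\vep)\le F(0,\vep+cz^d)-\frac{\kappa c}k\varphi(z)+O(n^{-1/2})\le\Psi(c,q,z)+O(n^{-1/2}).
$$
Finally, $F(c,0)\le F(c,\vep)+\vep$ by \eqref{e:partials}. The claim about $G_n$ follows from \eqref{e:FG}.
\end{proof}

\section{Lower tail large deviations}\label{s:lower}

Throughout this section $0<q<1$. The FKG inequality is no longer available, and we use concavity instead. The first lemma holds on an arbitrary finite ground set $W$, with $\xi=|W|-\nu$.

\begin{lemma}\label{l:concave}
The function $\brho\mapsto\mathcal L_q(\brho)$ is concave. If $\brho$ is supported on $k$-subsets of $W$ and has total mass $c|W|/k$, then
\begin{equation}\label{e:tangent}
\frac{\mathcal L_q(\brho)}{|W|}\le\min_{0\le u\le1}\Psi(c,q,u)\le\log\bigl(1+(q-1)e^{-c}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Theorems 2.30 and 4.10 of \cite{BH20}, for every matroid on a finite set $E$ and every $q\in(0,1]$, the polynomial $\sum_{A\subseteq E}q^{-\rk A}\prod_{e\in A}y_e$ is log-concave on the positive orthant. Apply this to the transversal matroid with $m$ copies of every row $e$, each of weight $\rho_e/m$. As $m\to\infty$, the polynomial converges to $e^{\sum_e\rho_e}\,\E[q^{-\nu}]$. This proves concavity.

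Let $u$ be a solution of \eqref{e:fix} that minimizes $\Psi(c,q,\cdot)$, and put $\lambda=cu^d$. Let $\brho_0$ give intensity $\lambda$ to every singleton and $0$ to all other rows. Under the tilted law at $\brho_0$, the set $C$ contains each element independently with probability $f(u)=u$. By \eqref{e:deriv}, the tangent plane at $\brho_0$ gives
$$
\frac{\mathcal L_q(\brho)}{|W|}\le\log\bigl(1+(q-1)e^{-\lambda}\bigr)-\kappa\Bigl[\frac ck(1-u^k)-\lambda(1-u)\Bigr]=\Psi(c,q,u).
$$
The last expression in \eqref{e:tangent} is $\Psi(c,q,1)$.
\end{proof}

For the matching lower bound we need the probability that the rows inside a set can match almost all of that set. An \emph{$s$-random} subset contains each element independently with probability $s$. Let $\Y[S]$ consist of the rows of $\Y$ contained in $S$, and put $\xi_S=|S|-\nu(\Y[S])$.

\begin{proposition}\label{p:span}
Let $\lambda>\lambda_*$ and $0<s\le1$. Let $S$ be an $s$-random subset of $V$. Independently, let $\Y$ have intensity $\rho=\lambda s^{-d}/(n-d)$ on every simplex. For every $\vep>0$, with probability tending to $1$ over $S$,
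$$
\P(\xi_S\le\vep N\mid S)\ge e^{N(\ell_*-\vep)},\qquad\text{where }\ \ell_*=s\log(1-e^{-\lambda}).
$$
\end{proposition}

\begin{proof}
Put $\ell_q(S)=N^{-1}\log\E[q^{\xi_S}\mid S]$. Adding one element to $S$ adds an independent Poisson number of rows, with mean at most $\lambda s^{-d}$. It therefore changes $N\ell_q(S)$ by a bounded amount. By McDiarmid's inequality, for some $a>0$ not depending on $n$,
\begin{equation}\label{e:mcd}
\P\bigl(|\ell_q(S)-\E\ell_q(S)|>y\bigr)\le2e^{-ay^2N},\qquad y>0 .
\end{equation}
We will prove that, for every $q\in(0,1)$,
\begin{equation}\label{e:goal}
\liminf_{n\to\infty}\E\ell_q(S)\ge\ell_* .
\end{equation}
This suffices, because $e^{N\ell_q(S)}\le\P(\xi_S\le\vep N\mid S)+q^{\vep N}$, and we may choose $q$ with $\vep\log q<\ell_*-\vep$.

Put $u=1-e^{-\lambda}$ and suppose first that $s\le u$. Let $g=s/u$, and let $\Gamma$ be a $g$-random subset of $V$, independent of $\Y$. Then $\Y[\Gamma]$ converges locally to the Poisson $d$-tree with parameter
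$$
c=\lambda s^{-d}g^d=\lambda(1+w)^d>c_* .
$$
For $S\subseteq\Gamma$, let $t_i$ be the number of simplices inside $\Gamma$ with exactly $i$ elements outside $S$. Call the pair $(S,\Gamma)$ \emph{$\delta$-regular} if
$$
|\Gamma|,\quad|S|,\quad\rho t_0,\quad\rho t_1
\qquad\text{are within $\delta N$ of}\qquad
gN,\quad sN,\quad\lambda sN/k,\quad\lambda(g-s)N,
$$
respectively. We claim that for each $\delta>0$, with probability tending to $1$, there is a set $S\subseteq\Gamma$ such that
\begin{enumerate}
\item[(a)] $(S,\Gamma)$ is $\delta$-regular;
\item[(b)] at most $\delta N$ rows of $\Y[\Gamma]$ have exactly one element outside $S$;
\item[(c)] $\xi_S\le\delta N$.
\end{enumerate}

To construct it, consider a rooted $d$-tree cut at generation $m$. Declare the elements of generation $m$ \emph{active}. Declare an earlier element active if it has a child row whose $d$ children are all active. Let $S$ consist of those $v\in\Gamma$ whose neighborhood in $\Y[\Gamma]$, up to generation $m$, is a tree with an active root. In the Poisson tree, the events that the root is active decrease with $m$. Their probabilities satisfy $u_0=1$ and $u_{m+1}=1-e^{-cu_m^d}$, so $u_m\downarrow u$ by Lemma \ref{l:calc}(iii).

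The facets of a simplex inside $\Gamma$ have asymptotically independent neighborhoods. Hence, as $n\to\infty$ and then $m\to\infty$,
$$
|S|/N\to gu,\qquad t_0/M\to g^ku^k,\qquad t_1/M\to g^kku^d(1-u).
$$
Since $\rho M=\lambda s^{-d}N/k$, this gives (a) for large $m$.

A row of $\Y[\Gamma]$ has $k$ asymptotically independent trees hanging from it. One of its elements lies in $S$ if and only if its own tree is active at level $m$, or the other $d$ trees are all active at level $m-1$. Outside an event of probability at most $k(u_{m-1}-u_m)$, the two levels agree for all $k$ trees. In that case the row lies in $S$ if at most one tree is inactive, and otherwise it has at least two elements outside $S$. This gives (b). It also shows that the proportion of rows not contained in $S$ tends to $\varphi(u)$. Now
$$
\xi_S\le|S|+\#\{e\in\Y[\Gamma]:e\not\subseteq S\}-\nu(\Y[\Gamma]).
$$
By \eqref{e:BLS} and Lemma \ref{l:calc}(iii), $\nu(\Y[\Gamma])/|\Gamma|\to u+c\varphi(u)/k$. So the right side, divided by $N$, tends to $0$ in the same double limit. This gives (c) and proves the claim.

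Below, $\omega$ denotes a positive quantity, changing from line to line, which tends to $0$ as $n\to\infty$ and then $\delta\to0$. For a fixed set $S$, put $\pi(S)=\P(\xi_S\le\delta N)$. For a fixed $\delta$-regular pair, (b) and (c) concern disjoint sets of simplices and are independent. By a Poisson tail bound, (b) has probability at most $e^{-N(\lambda(g-s)-\omega)}$. The claim and a union bound therefore give
$$
\frac12\le\sum_{(S,\Gamma)\ \delta\text{-regular}}\P(\Gamma)\,\pi(S)\,e^{-N(\lambda(g-s)-\omega)} .
$$
Let $Q$ be the law under which $\Gamma$ is $g$-random and $S$ is a $u$-random subset of $\Gamma$. Under $Q$ the set $S$ is $s$-random, and $Q(S,\Gamma)=\P(\Gamma)u^{|S|}e^{-\lambda(|\Gamma|-|S|)}$. Thus
$$
\E_Q\bigl[\pi(S);\ (S,\Gamma)\text{ is $\delta$-regular}\bigr]\ge e^{N(\ell_*-\omega)} .
$$
On the other hand, apply \eqref{e:tangent} with $W=S$ and with $\delta$ in place of $q$. For a $\delta$-regular pair we have $k\rho t_0/|S|=\lambda+O(\delta)$, and so
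$$
\pi(S)\le\delta^{-\delta N}\bigl(1-(1-\delta)e^{-\lambda+O(\delta)}\bigr)^{|S|}\le e^{N(\ell_*+\omega)} .
$$
The last two displays imply that $Q\bigl(\pi(S)\ge e^{N(\ell_*-\omega)}\bigr)\ge e^{-\omega N}$. For fixed $q$ we have $\ell_q(S)\ge\delta\log q+N^{-1}\log\pi(S)$. Comparing with \eqref{e:mcd} and letting $\delta\to0$, we obtain \eqref{e:goal} for $s\le u$.

For general $s$, choose an integer $L$ with $s/L\le u$. Color the elements of $S$ independently and uniformly with $L$ colors, and let $S_1,\dots,S_L$ be the color classes. Give intensity $L^d\rho$ to each monochromatic simplex inside $S$, and intensity $0$ to the others. A simplex inside $S$ is monochromatic with probability $L^{-d}$, so these intensities average to $\rho$. By the concavity in Lemma \ref{l:concave},
$$
\E\ell_q(S)\ge\sum_{i=1}^L\E\ell_q'(S_i),
$$
where $\ell_q'$ is defined with the intensity $L^d\rho=\lambda(s/L)^{-d}/(n-d)$. Each $S_i$ is $(s/L)$-random. By the case already proved, each term has limit inferior at least $\ell_*/L$. This proves \eqref{e:goal}.
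\end{proof}

We can now show that the bound in Lemma \ref{l:concave} is attained.

\begin{proposition}\label{p:lower}
Let $\lambda>\lambda_*$, $s=1/(1+qw(\lambda))$ and $c=\lambda s^{-d}$. Then $F_n(c,q)\to\Psi(c,q,s)$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{e:tangent}. For the lower bound, fix a large $K$ and put $\vep=K^{-2}$ and $\rho=c/(n-d)$. Given $S\subseteq V$, split $\Y$ into independent parts $\Y_0,\Y_1,\Y_2$, consisting of the rows with no element, one element, and at least two elements outside $S$. Let $t_0,t_1,t_2$ be the corresponding numbers of simplices. The \emph{trace} of a row $e$ is $e\setminus S$. Say that $\Y_2$ is \emph{sparse} if every $T\subseteq V\setminus S$ contains at most $(1-1/K)|T|+\vep N$ of its traces, counted with multiplicity. Define the event
$$
A_S=\{\xi_S\le\vep N,\ \Y_1=\emptyset,\ \Y_2\text{ is sparse}\}.
$$
On $A_S$, the defect form of Hall's theorem matches all but $\vep N$ rows of $\Y_2$ into $V\setminus S$. Hence
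\begin{equation}\label{e:xiAS}
\xi\le N-|S|-|\Y_2|+2\vep N\quad\text{on }A_S .
\end{equation}

Few of these events can occur together. Suppose that $A_S$ and $A_{S'}$ both occur, and let $T=S'\setminus S$. A maximum matching of $\Y[S']$ uses at least $|T|-\vep N$ elements of $T$. Relative to $S$, the rows matched to these elements belong to $\Y_2$ and have traces inside $T$. Sparseness gives $|T|\le2K\vep N=2N/K$, and the same bound holds for $S\setminus S'$. Therefore
\begin{equation}\label{e:mult}
\sum_S\one_{A_S}\le\sum_{i\le4N/K}\binom Ni\le e^{\omega N},
\end{equation}
where now $\omega\to0$ as $n\to\infty$ and then $K\to\infty$.

Let $\P'$ be the law under which the simplices have intensity $\rho/q$. By \eqref{e:xiAS} and independence,
\begin{equation}\label{e:oneS}
\E_c[q^\xi;A_S]\ge q^{N-|S|+2\vep N}\,\P_c(\xi_S\le\vep N)\,e^{-\rho t_1}\,e^{(1/q-1)\rho t_2}\,\P'(\Y_2\text{ is sparse}).
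\end{equation}
Now take $S$ to be $s$-random. With probability tending to $1$,
$$
|S|=sN+o(N),\qquad\rho t_1=\lambda(1-s)N+o(N),\qquad\rho t_2=\frac ck\varphi(s)N+o(N),
$$
and the bound of Proposition \ref{p:span} holds.

Under $\P'$, the hypergraph formed by the traces of $\Y_2$ converges locally to a branching process. Each element has a Poisson($c/q$) number of rows, and each row has a Binomial($d,1-s$) number of children. Rows without children are discarded. Since $1-s=qws$, the mean number of offspring is
$$
\frac cq\,d(1-s)=d\lambda w(1+qw)^{d-1}<1
$$
by Lemma \ref{l:calc}(i). The total progeny thus has finite moments of all orders. Call a component \emph{small} if it has at most $K$ elements and its incidence graph is a tree. The expected number of traces outside small components is at most $(O(K^{-3})+o(1))N$.

All traces have at least two elements. Hence a non-empty subset $T$ of a small component contains at most $|T|-1\le(1-1/K)|T|$ traces. By Markov's inequality, $\Y_2$ fails to be sparse with probability at most $O(1/K)+o(1)$. For large $K$ and $n$, then, with probability at least $1/2$ over $S$, the last factor in \eqref{e:oneS} is at least $1/2$.

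The number of sets $S$ with all these properties is at least $(s^s(1-s)^{1-s})^{-N}e^{-o(N)}$. Summing \eqref{e:oneS} over them and using \eqref{e:mult}, we get
$$
F_n(c,q)\ge s\log\frac{1-e^{-\lambda}}s+(1-s)\log\frac{qe^{-\lambda}}{1-s}+\Bigl(\frac1q-1\Bigr)\frac ck\varphi(s)-\omega .
$$
Both fractions inside the logarithms equal $1+(q-1)e^{-\lambda}$. The right side is therefore $\Psi(c,q,s)-\omega$.
\end{proof}

For $c>c_*$, Lemma \ref{l:calc}(ii) gives a unique $q_*=q_*(c)\in(0,1)$ with
\begin{equation}\label{e:qstar}
cq_*=\lambda_*(1+q_*w_*)^d .
\end{equation}
For $q\in[q_*,1]$ it also gives a unique $\lambda\ge\lambda_*$, depending smoothly on $q$, such that
\begin{equation}\label{e:param}
cq=\lambda s^{-d},\qquad s=s(c,q)=\frac1{1+qw(\lambda)} .
\end{equation}

\begin{proposition}\label{p:lower.all}
For all $c>0$ and $0<q<1$ we have $G_n(c,q)\to\Lambda_d(c,q)$. Moreover,
\begin{equation}\label{e:phases}
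\Lambda_d(c,q)=
\begin{cases}
0,&c\le c_*,\\
\Theta\bigl(c,q_*,s(c,q_*)\bigr),&c>c_*,\ q\le q_*,\\
\Theta\bigl(c,q,s(c,q)\bigr),&c>c_*,\ q>q_*,
\end{cases}
\end{equation}
and $\Lambda_d$ is differentiable on $(0,\infty)\times(0,1)$.
\end{proposition}

\begin{proof}
Since $\eta\ge0$, the function $G_n$ is non-decreasing and convex in $\log q$. Thus \eqref{e:FG} and \eqref{e:tangent}, applied at every $r\in[q,1]$, give
$$
G_n(c,q)\le\Lambda_d(c,q)\le0 .
$$
If $c\le c_*$, then $\eta/N\to0$ in probability, so $G_n(c,q)\to0$.

Let $c>c_*$. For $q>q_*$, Proposition \ref{p:lower} gives $G_n(c,q)\to\Theta(c,q,s)\ge\Lambda_d(c,q)$, so equality holds. As $s$ is a stationary point of $\Theta(c,q,\cdot)$, differentiation gives
\begin{equation}\label{e:slope}
q\,\partial_q\Lambda_d(c,q)=-s+\frac{\lambda(1-s)}q+\frac{\lambda s}k=s\bigl(\gamma(\lambda)-1\bigr).
\end{equation}
This tends to $0$ as $q\downarrow q_*$. For $q\le q_*<r<1$, convexity gives
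$$
G_n(c,q)\ge G_n(c,r)-\log(r/q)\,r\,\partial_rG_n(c,r).
$$
Derivatives of convex functions converge wherever the limit is differentiable. Letting $n\to\infty$ and then $r\downarrow q_*$, we obtain
$$
\liminf_{n\to\infty}G_n(c,q)\ge\Theta\bigl(c,q_*,s(c,q_*)\bigr)\ge\Lambda_d(c,q).
$$
This proves the convergence and \eqref{e:phases}. It also shows that $\partial_q\Lambda_d$ exists for all $q<1$.

By Lemma \ref{l:concave} and \eqref{e:FG}, $\Lambda_d$ is concave in $c$. On the other hand, $\Lambda_d+c/k$ is jointly convex in $(\log c,\log q)$, because $e^{cN/k}\E_c[q^\eta]$ is a power series in $c,q$ with non-negative coefficients. Together these two properties force the one-sided derivatives in $c$ to agree. A convex function with partial derivatives is differentiable, which completes the proof.
\end{proof}

\section{The Betti numbers}\label{s:betti}

We return to $Y_n=Y_d(n,p)$ with $np\to c$, and to an arbitrary coefficient field. The following theorem is the main result of the paper.

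\begin{theorem}\label{t:mgf}
For all $d\ge2$, $c>0$, $q>0$ and $j\in\{d-1,d\}$,
$$
\lim_{n\to\infty}\frac1N\log\E\bigl[q^{\beta_{j,n}}\bigr]=\Lambda_j(c,q),
$$
where $\Lambda_j$ is given by \eqref{e:Lambda} and \eqref{e:Lambda2}.
\end{theorem}

\begin{remark}
Tilting the law of $Y_n$ by $q^{\beta_{d-1,n}}$ gives the plaquette random-cluster model of \cite{HS16} and \cite{DS22} on the complete complex. Thus $\Lambda_{d-1}$ is its free energy, and the theorem is the analogue for $d\ge2$ of the formula of \cite{BGJ96}.

For $q<1$ this model has two transitions. By \eqref{e:Lambda2}, \eqref{e:phases} and \eqref{e:slope}, the free energy equals the analytic function $\Psi(c,q,0)$ exactly when $c\le qc_*$. The tilted law is also that of a complex with parameter $c/q$ tilted by $q^{\beta_{d,n}}$. So by \eqref{e:slope}, its $d$th Betti number stays $o(N)$ until $c$ reaches the strictly larger value $\lambda_*(1+qw_*)^d$, and is of order $N$ after that.
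\end{remark}

\begin{proof}
The complex $Y_n$ is obtained by removing repetitions from $\Y$ under $\P_{c_n}$, where $c_n=-(n-d)\log(1-p)\to c$. If $Z$ is Poisson with mean $O(1/n)$, then $\E[n^{(Z-1)_+/2}]=1+O(n^{-3/2})$. Hence the probability of more than $\vep N$ repetitions is at most $e^{o(N)}n^{-\vep N/2}$. With \eqref{e:betti} and Proposition \ref{p:rank}, this shows that for every $\vep>0$,
$$
\frac1N\log\P\bigl(|\beta_{d-1,n}-\xi|+|\beta_{d,n}-\eta|>\vep N\bigr)\to-\infty .
$$
All four variables lie between $0$ and $N+|\Y|$, whose exponential moments are $e^{O(N)}$. By the Cauchy--Schwarz inequality, the exceptional event is negligible. The quantities in the theorem therefore differ from $F_n(c_n,q)$ and $G_n(c_n,q)$ by $o(1)$.

By \eqref{e:deriv} and \eqref{e:FG}, these functions are Lipschitz in their first argument, uniformly in $n$, so we may replace $c_n$ by $c$. The result now follows from Propositions \ref{p:upper} and \ref{p:lower.all} and from \eqref{e:FG}. The case $q=1$ is trivial.
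\end{proof}

For fixed $c$, define the rate functions
$$
I_j(x)=\sup_{q>0}\bigl\{x\log q-\Lambda_j(c,q)\bigr\},\qquad j=d-1,d .
$$

\begin{theorem}\label{t:ldp}
{\rm (i)} Let $j=d-1$ if $c\le c_*$, and $j=d$ if $c>c_*$. Then $\beta_{j,n}/N$ satisfies the large deviation principle with speed $N$ and good rate function $I_j$. That is, for every closed set $B$ and every open set $O$,
\begin{align}
\limsup_{n\to\infty}\frac1N\log\P(\beta_{j,n}/N\in B)&\le-\inf_BI_j,\label{e:ub}\\
\liminf_{n\to\infty}\frac1N\log\P(\beta_{j,n}/N\in O)&\ge-\inf_OI_j.\label{e:lb}
\end{align}

{\rm (ii)} For the other value of $j$, \eqref{e:ub} holds for every closed set, and \eqref{e:lb} holds for every open set disjoint from a certain compact interval $J$. This interval is either empty or is the subdifferential of $\theta\mapsto\Lambda_j(c,e^\theta)$ at its only point of non-differentiability, which is positive. In particular, $J$ contains no point below the typical value of $\beta_{j,n}/N$.
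\end{theorem}

\begin{remark}
The rate function has a simple parametric form. Let $c>c_*$ and $q\ge q_*$. Let $\lambda$ be the largest solution of $cq=\lambda(1+qw(\lambda))^d$, and put $s=1/(1+qw(\lambda))$. The computation in \eqref{e:slope} shows that
$$
I_d(x)=x\log q-\Theta(c,q,s)\qquad\text{at }\ x=s\bigl(\gamma(\lambda)-1\bigr).
$$
The values $q<1$ describe the lower tail, and the values $q>1$ the upper tail. The interval $J$ in part (ii) comes from a first-order transition of the tilted model. Exponential moments do not determine the rate inside $J$, and we leave this rate open.
\end{remark}

\begin{proof}
Write $\Lambda(\theta)=\Lambda_j(c,e^\theta)$. By Theorem \ref{t:mgf}, this is the limiting logarithmic moment generating function, and it is finite on $\mathbb R$. The G\"artner--Ellis theorem \citep[Section 2.3]{DZ98} gives \eqref{e:ub}. Exponential tilting gives the local lower bound at $x=\Lambda'(\theta)$ whenever this derivative exists. Every interior point of $\{I_j<\infty\}$ is a subgradient of $\Lambda$, and $I_j$ is continuous on $\{I_j<\infty\}$. It therefore remains to locate the points where $\Lambda$ is not differentiable.

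There are none with $\theta<0$, by Proposition \ref{p:lower.all} and \eqref{e:Lambda2}.

For $\theta=0$, expose the $M$ simplices one at a time. The Doob martingale of $\beta_{j,n}$ has increments bounded by $1$ and conditional variances at most $p$. Hence $\log\E[e^{\theta(\beta_{j,n}-\E\beta_{j,n})}]\le\theta^2pM$ for $|\theta|\le1$. It follows that $\Lambda(\theta)+\Lambda(-\theta)=O(\theta^2)$, so the convex function $\Lambda$ is differentiable at $0$.

Now let $q>1$. If $\Lambda_d(c,q)>0$, then $u=0$ is not a maximizer in \eqref{e:Lambda}. The maximizer is then unique by Lemma \ref{l:calc}(iv), so $\Lambda_d$ is differentiable at $(c,q)$.

Consider $j=d$. If $c>c_*$, then $\eta/N\to b(c)$ in probability gives $\Lambda_d(c,q)\ge b(c)\log q>0$ for all $q>1$. So $\Lambda$ is differentiable everywhere. If $c\le c_*$, the zeros of the non-decreasing function $\Lambda_d(c,\cdot)$ in $[1,\infty)$ form an interval containing $1$. Only its right endpoint can be a point of non-differentiability.

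For $j=d-1$, recall that $\kappa=1-1/q$ and write
$$
\frac{\Lambda_d(c/q,q)}\kappa=\max_{0\le u\le1}\Bigl[\frac1\kappa\log\bigl(1-\kappa(1-e^{-cu^d})\bigr)+\frac ck\bigl(1-\varphi(u)\bigr)\Bigr].
$$
This is non-negative, non-increasing in $q$, and at most $b(c)$. If $c\le c_*$, it vanishes for all $q>1$, and $\Lambda(\theta)=\Psi(c,e^\theta,0)$ is smooth for $\theta>0$. If $c>c_*$, its zero set is a half-line or is empty. Again only the endpoint can be a point of non-differentiability.
\end{proof}

The large deviation principle does not by itself give the probability that a Betti number is exactly zero. The last theorem shows that there is no extra exponential cost.

\begin{theorem}\label{t:vanish}
For $j\in\{d-1,d\}$ and $c>0$ we have $N^{-1}\log\P(H_j(Y_n;\F)=0)\to-I_j(0)$. Explicitly, with $a=\max(c,\lambda_*)$,
$$
\lim_{n\to\infty}\frac1N\log\P\bigl(H_{d-1}(Y_n;\F)=0\bigr)=\log(1-e^{-a})+\log\frac ca+\frac{a-c}{d+1}.
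$$
For $c>c_*$, with $q_*$ given by \eqref{e:qstar},
$$
\lim_{n\to\infty}\frac1N\log\P\bigl(H_d(Y_n;\F)=0\bigr)=\Theta\Bigl(c,q_*,\frac1{1+q_*w_*}\Bigr).
$$
\end{theorem}

\begin{proof}
Put $\psi_j(c)=\lim_{q\downarrow0}\Lambda_j(c,q)=-I_j(0)$. The value of $\psi_d$ is given by \eqref{e:phases}.

To compute $\psi_{d-1}$, note that $\varphi(s)=O(q^2)$ when $s=1/(1+qw(\lambda))$ and $\lambda\ge\lambda_*$. If $c>\lambda_*$ and $q$ is small, Proposition \ref{p:lower} applies, with $\lambda\to c$ as $q\downarrow0$. This gives $\psi_{d-1}(c)=\log(1-e^{-c})$. If $c\le\lambda_*$, put $r=q_*(c/q)$ and $a'=cr/q$. Then $r\ge q$, and $r\to0$ and $a'\to\lambda_*$ as $q\downarrow0$. By \eqref{e:Lambda2} and \eqref{e:phases},
$$
\Lambda_{d-1}(c,q)=\Psi\Bigl(a',r,\frac1{1+rw_*}\Bigr)+\log\frac c{a'}+\frac{a'-c}k,
$$
which converges to the stated value. In particular, both functions $\psi_j$ are finite and continuous.

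For every $q\in(0,1)$ and $\vep>0$,
$$
\P(\beta_{j,n}=0)\le\E[q^{\beta_{j,n}}]\le\P(\beta_{j,n}\le\vep N)+q^{\vep N}.
$$
Letting $n\to\infty$ and then $q\downarrow0$, we obtain the upper bound in the theorem, as well as
\begin{equation}\label{e:almost}
\liminf_{n\to\infty}\frac1N\log\P(\beta_{j,n}\le\vep N)\ge\psi_j(c).
\end{equation}
It remains to remove the last $\vep N$ homology classes. Fix a small $\delta>0$.

For $j=d$, obtain $Y_n$ from a complex with parameter $c+\delta$ by deleting each simplex independently with probability $\delta/(c+\delta)+o(1)$. If the larger complex has $d$th Betti number at most $\vep N$, then deleting a suitable set of at most $\vep N$ simplices kills its $d$th homology. This set is deleted with probability at least $(\delta/(c+\delta)+o(1))^{\vep N}$.

For $j=d-1$, couple $Y_n$ so that it contains a complex with parameter $c-\delta$ together with a Poisson($\delta N/(2k)$) number of independent uniform simplices. Suppose that a complex has $(d-1)$st Betti number $i$. The boundaries of the simplices through any fixed vertex span all $(d-1)$-cycles, so at least $i$ of these simplices would each reduce the Betti number if added. Averaging over the vertices, as in \cite{LP19}, we see that a uniform simplex reduces it with probability at least $in/(kM)\ge i/N$.

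If $i\le\vep N$ and $\vep<\delta/(4k)$, then at least $i$ simplices are added with probability $1-o(1)$. The first $i$ of them kill the homology with probability at least $i!/N^i\ge(\vep/e)^{\vep N}$.

In both cases, apply \eqref{e:almost} at $c\pm\delta$, and let $\vep\to0$ and then $\delta\to0$.
\end{proof}

\end{document}
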